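\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\nTh}{n_{\text{Th}}}

\begin{document}

\begin{frontmatter}
\title{Quantum jumps without timestep bias: an exact stepwise algorithm and a study of its cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a stepwise adaptive Monte Carlo wave-function algorithm whose treatment of jumps is exact. It moves only forward in time, renormalizes after every step, and uses no root finding. Let \(N\) be the mean number of jumps up to time \(T\), and let the total decay operator \(\Gamma\) be diagonal. If the part \(V\) of the Hamiltonian that does not commute with \(\Gamma\) obeys \(V^2\le v^2+\alpha\Gamma\) with \(\alpha\le v\), the mean number of steps is \(N+1+O(vT+\sqrt{\alpha NT})\). The bound is independent of \(\norm\Gamma\) and of the Hilbert-space cutoff, and its excess over \(N\) is of optimal order among stepwise algorithms. Errors of the no-jump propagation accumulate only additively. For a class of time-independent problems that includes the driven thermal mode, a whole trajectory costs \(O(n\log^2(n/\varepsilon))\) matrix--vector products at accuracy \(\varepsilon\), where \(n=1+N+vT\).
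\end{abstract}

\begin{keyword}
Monte Carlo wave function\sep quantum jumps\sep open quantum systems\sep adaptive stepsize\sep thinning\sep exact simulation
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

The Monte Carlo wave-function (MCWF) method dates from the early 1990s \cite{Dalibard,Dum,Plenio}. It replaces a Lindblad equation by an ensemble of state vectors that evolve smoothly between random jumps. Two kinds of implementation are in common use.
\begin{description}
\item[Integrating algorithms] let the norm decay past a random threshold and then search backward for the crossing time \cite{Dum,QuTiP}.
\item[Stepwise algorithms] advance the state, renormalize it, and decide on the spot whether a jump occurs.
\end{description}
Kornyik and Vukics \cite{KV} developed an adaptive algorithm of the second kind, governed by the largest allowed jump probability \(\Delta p\) per step. They showed why renormalization and the absence of a backward search are valuable. They also found that the ensemble error levels off at a plateau set by \(\Delta p\).

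Higher-order schemes reduce the timestep bias but do not remove it \cite{Steinbach,Sander,Bertazzi}. The quantum Gillespie algorithm \cite{Radaelli} tabulates waiting-time operators on a time grid, and the deterministic jump method \cite{Meschede} uses a grid and a truncation in the number of jumps. The recent method of \cite{Pacchioni} diagonalizes the full non-Hermitian Hamiltonian and locates each jump with a root solver.

Probability theory offers an exact alternative, called thinning \cite{Lewis,Ogata,Devroye}. Events are proposed at a rate that dominates the true one, and some are rejected. This is standard for piecewise deterministic processes \cite{Lemaire,Fearnhead}, and the difficulty lies in finding a good dominating rate. For quantum jumps the obvious choice is the norm of \(\Gamma=\sum_mJ_m^\dagger J_m\). It costs \(\norm\Gamma T\) steps, which diverges with the cutoff even for one damped mode.

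In this paper we construct a dominating rate from the current state vector, for which the number of rejections has the smallest possible order, uniformly in \(\Gamma\). For a drive with \(\norm V\le v\), an exact trajectory takes on average at most
\[
N+1+144\,vT
\]
steps, and no exact stepwise algorithm can replace the last term by \(o(vT)\). The thinning principle is classical. To our knowledge, the rate, the matching bounds, and the resulting cutoff-independent bound on the total work are new. All results are analytical, and we report no simulations.

Section~\ref{sec:critique} fixes the setting and examines \(\Delta p\)-control. Section~\ref{sec:algorithm} presents the algorithm. Section~\ref{sec:convergence} proves exactness and optimality, and then accounts for the error and cost of the no-jump propagation. Section~\ref{sec:comparison} contains comparisons and examples, and Section~\ref{sec:sampling} treats sampling. Three longer derivations are in the appendices.

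\section{Jump-probability control and its limitations}
\label{sec:critique}

We set \(\hbar=1\) and work in an arbitrary finite dimension \(d\), on which no constant below depends. The master equation is
\begin{equation}
\label{eq:master}
\dot\rho=-i[H(t),\rho]+\sum_{m\ge1}J_m\rho J_m^\dagger-\tfrac12\{\Gamma,\rho\},\qquad \Gamma=\sum_{m\ge1}J_m^\dagger J_m,
\end{equation}
with constant \(J_m\). We split \(H=H_0+V\) into piecewise continuous Hermitian parts such that
\begin{equation}
\label{eq:assumption}
[H_0(t),\Gamma]=0,\qquad V(t)^2\le v^2+\alpha\Gamma,\qquad v>0,\quad 0\le\alpha\le v.
\end{equation}
This is always possible, with \(V=H\) and \(\alpha=0\). The freedom in \(H_0\) and \(\alpha\) often makes \(v\) independent of the cutoff (Section~\ref{sec:examples}).

Let \(\psi\) be the normalized state at time \(t\). Its no-jump evolution is
\begin{equation}
\label{eq:nojump}
\phi'(s)=-\big(iH(t+s)+\Gamma/2\big)\phi(s),\qquad\phi(0)=\psi.
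\end{equation}
We write
\[
S=\norm\phi^2,\qquad\chi=\phi/\sqrt S,\qquad r_m=\norm{J_m\chi}^2,\qquad r=\sum_{m\ge1}r_m=-S'/S.
\]
In the \emph{exact process}, the next jump occurs in channel \(m\) after a delay \(s\) with density \(S(s)r_m(s)\). The process then restarts from the normalized vector \(J_m\chi(s)\). The list \(R\) of jump times and channels is the \emph{record}. With \(U\) the propagator of \eqref{eq:nojump}, the density of the record on \([0,T]\) is the squared norm of
\begin{equation}
\label{eq:record}
U(T,t_k)J_{m_k}\cdots J_{m_1}U(t_1,0)\psi(0),
\end{equation}
and \(\psi(T)\) is this vector normalized. The mean of \(|\psi(t)\rangle\langle\psi(t)|\) solves \eqref{eq:master} \cite{Plenio}. The mean number of jumps is \(N=\int_0^T\operatorname{Tr}\Gamma\rho(t)\,dt\).

The algorithm of \cite{KV} limits the step to \(\delta=\Delta p/r\) and jumps at its end with probability \(r\delta\). Even with a perfect ODE solver, three issues remain.
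\begin{enumerate}
\item The global bias is of first order. For a single excitation decaying at rate \(\gamma\), and \(T\) a multiple of the step, the computed survival probability is
\[
(1-\Delta p)^{\gamma T/\Delta p}=e^{-\gamma T}\big(1-\tfrac12\gamma T\,\Delta p+O(\Delta p^2)\big).
\]
\item The present rate alone does not control the rate during the step. A driven state can have \(r=0\) and become bright soon afterward.
\item About \(1/\Delta p\) steps are spent per jump, and almost all of them end without one.
\end{enumerate}

\section{Exact stepwise MCWF}
\label{sec:algorithm}

We address these issues in turn.
\begin{enumerate}[label=Ad \arabic*.]
\item The step length is made random, and the jump probability is matched to its distribution.
\item That distribution anticipates every drive allowed by \eqref{eq:assumption}.
\item It is a small correction to the waiting-time distribution of the undriven system. Steps without a jump are then caused by the drive alone.
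\end{enumerate}

A \emph{step rule} assigns to the current state an absolutely continuous survival function \(G(s)=\Prob(\delta>s)\) with \(G(0)=1\). Its hazard is \(\Lambda=-G'/G\). The rule is \emph{admissible} if \(\Lambda(s)\ge r(s)\) wherever \(G(s)>0\). One step from \((t,\psi)\) runs as follows.
\begin{enumerate}[label=(\alph*)]
\item Draw \(\delta\) from \(G\), and put \(s=\min(\delta,T-t)\).
\item Propagate by \eqref{eq:nojump} for time \(s\) and normalize, obtaining \(\chi(s)\). If \(t+s=T\), finish.
\item With probability \(r_m(s)/\Lambda(s)\), apply \(J_m\) and normalize. With the remaining probability, keep \(\chi(s)\) and call the step \emph{idle}.
\end{enumerate}
The norm is never used, so the solver in (b) may renormalize at any time. We denote the mean number of idle steps by \(Z\).

\begin{lemma}[Thinning]
\label{lem:thinning}
One admissible step, followed by the exact process, has the law of the exact process.
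\end{lemma}
\begin{proof}
A first jump at delay \(s\) occurs either at the end of the step, or after the step has ended idly at some \(u<s\). Since \((G/S)'=-(\Lambda-r)G/S\), its density in channel \(m\) is
\[
G(s)r_m(s)+r_m(s)\int_0^sG(u)\big(\Lambda(u)-r(u)\big)\frac{S(s)}{S(u)}\,du=S(s)r_m(s).
\]
The integrand is taken as zero where \(G=0\). In both cases the state before the jump is \(\chi(s)\), and the continuation is exact.
\end{proof}

\subsection{Control by the current rate}

Our first rule uses only the number \(r\), as \(\Delta p\)-control does. Let \(\sigma_\Gamma^2\) be the variance of \(\Gamma\) in the state \(\chi\). By \eqref{eq:nojump} and Cauchy--Schwarz,
\[
r'=-\sigma_\Gamma^2+i\ev{\chi,[V,\Gamma]\chi}\le-\sigma_\Gamma^2+2\sigma_\Gamma\norm{V\chi}\le\norm{V\chi}^2\le v(r+v).
\]
The growth of the rate is thus limited by the drive, however large \(\Gamma\) is. It follows that \(\Lambda(s)=(r(0)+v)e^{vs}\ge r(s)+v\). This hazard is admissible, and it is sampled by
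\begin{equation}
\label{eq:raterule}
\delta=\frac1v\ln\Big(1+\frac{v\,X}{r(0)+v}\Big),\qquad X\text{ exponential with mean }1.
\end{equation}

\begin{proposition}
\label{prop:rate}
Rule \eqref{eq:raterule} generates the exact process, and
\[
Z\le N+3vT+(N+1)\ln(1+\norm\Gamma/v).
\]
\end{proposition}
\begin{proof}
The hazard is bounded on \([0,T]\), so the number of steps has finite mean. Iterating Lemma~\ref{lem:thinning} gives exactness.

Follow the nonnegative quantity \(\ln(\Lambda/v)\) along the run. It starts at no more than \(\ell=\ln(1+\norm\Gamma/v)\), grows at speed \(v\) during a step, and rises by at most \(\ell\) at a jump. Idle steps end at rate \(\Lambda-r\) and lower it by \(\ln(\Lambda/(r+v))\). Moreover,
\[
(\Lambda-r)\ln\frac\Lambda{r+v}\ge\frac{(\Lambda-r-v)^2}\Lambda\ge\Lambda-2(r+v).
\]
Since \(\E\int_0^T\Lambda\,dt=N+Z\) and \(\E\int_0^Tr\,dt=N\), comparing gains and losses gives \(Z-N-2vT\le vT+(N+1)\ell\).
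\end{proof}

This rule extends dynamic thinning for decreasing hazards \cite[Ch.~VI]{Devroye}, and it needs no diagonalization. The next rule removes both the logarithm and the waste proportional to \(N\).

\subsection{Control by the distribution of decay rates}

Suppose that \(\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_d)\) in the working basis. For any on-site dissipation this holds in a suitable product basis. In general it requires one Hermitian diagonalization. With \(p_j=|\psi_j|^2\), define
\begin{equation}
\label{eq:sums}
\begin{gathered}
S_0(s)=\sum_jp_je^{-s\gamma_j},\qquad w_0=-S_0',\qquad r_0=w_0/S_0,\\
K(s)=\sum_jp_j\,\frac{v^2+\alpha\gamma_j}{(1+2s\gamma_j/5)^{3/2}},\qquad B(s)=8s\sqrt{K(s)},\qquad\zeta=\frac B{\sqrt{S_0}}.
\end{gathered}
\end{equation}
The first line describes the waiting time for \(V=0\). The \emph{spectral rule} is
\begin{equation}
\label{eq:rule}
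\boxed{\,G(s)=S_0(s)\,\max\{1-\zeta(s),0\}.\,}
\end{equation}

From \(-3/2\le sK'/K\le0\) we obtain
\begin{equation}
\label{eq:growth}
\frac B{4s}\le B'\le\frac Bs,\qquad\zeta'\ge\zeta\Big(\frac{r_0}2+\frac1{4s}\Big).
\end{equation}
Also \(K\ge v^2S_0\), so \(\zeta\ge8vs\). Hence \(\zeta\) increases strictly from \(0\) and reaches \(1\) at some \(s_*\le h:=1/(8v)\). Thus \(G\) is a survival function, and on \((0,s_*)\) its hazard is
\begin{equation}
\label{eq:hazard}
\Lambda=r_0+\frac{\zeta'}{1-\zeta}.
\end{equation}

The function \(B\) bounds the effect of the drive on the state and on its rate at once. Let \(\phi_0\) solve \eqref{eq:nojump} with \(V=0\), and introduce the norm \(\norm y_s^2=\norm y^2+s\ev{y,\Gamma y}\).

\begin{lemma}
\label{lem:envelope}
For \(0<s<s_*\) and every \(V\) obeying \eqref{eq:assumption},
\[
\norm{\phi(s)-\phi_0(s)}_s\le B(s)/4,\qquad|r(s)-r_0(s)|\le\Lambda(s)-r_0(s).
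\]
In particular, the spectral rule is admissible.
\end{lemma}
The proof is in \ref{app:envelope}.

\paragraph{Drawing the step}
Neither \(s_*\) nor the inverse of \(G\) has to be computed. Put \(a=\sqrt{S_0}\). The density of \(\delta\) is \(g=w_0+aB'+a'B\) where \(\zeta<1\), and zero elsewhere. Since \(y(1+2y/5)^{-3/2}\le5/3^{3/2}<1\) for \(y\ge0\), we have \(K\le v^2+\alpha/s\le9v/(8s)\) for \(s\le h\). With \eqref{eq:growth}, \(a\le1\) and \(a'\le0\), this gives
\[
g(s)\le\bar g(s):=w_0(s)+\frac3{\sqrt{hs}}\,\mathbf 1_{s\le h}.
\]
The second term has integral \(6\). We therefore repeat the following trial until it is accepted.
\begin{itemize}
\item With probability \(1/7\), draw \(j\) from \((p_j)\) and then \(s\) from the exponential law of rate \(\gamma_j\), rejecting if \(\gamma_j=0\). Otherwise put \(s=hY^2\), with \(Y\) uniform on \((0,1)\).
\item Accept \(\delta=s\) with probability \(g(s)/\bar g(s)\).
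\end{itemize}
The proposal has density \(\bar g/7\), so each trial succeeds with probability \(1/7\), and the accepted value has density \(g\). A trial costs \(O(d)\) elementary operations and involves no propagation.

\section{Convergence and cost}
\label{sec:convergence}

\subsection{Exact propagation}

We first assume that part (b) of the step is done exactly. The following is our main result.

\begin{theorem}
\label{thm:main}
With the spectral rule, the algorithm terminates almost surely and generates the exact process. Its mean number of steps is \(N+Z+1\), where
\begin{equation}
\label{eq:main}
Z\le144\sqrt{v^2T^2+\alpha T(N+Z)}<\infty.
\end{equation}
Hence \(Z\le144\,vT\) if \(\alpha=0\). In general \(Z=O(vT+\sqrt{\alpha NT})\), with an absolute constant.
\end{theorem}

\begin{proof}
Consider one step with remaining time \(L=T-t\). Put \(Q(s)=\max\{1-\zeta,0\}\mathbf 1_{s<L}\), which is nonincreasing, and
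\[
\bar t=\int_0^\infty QS_0\,ds,\qquad\bar p=\int_0^\infty Qw_0\,ds.
\]
Then \(\bar t\) is the mean duration of the step. Since \(r_0\le\Lambda\), we have \(\bar p\le\Prob(\delta<L)\).

By Lemma~\ref{lem:envelope} and \eqref{eq:hazard}, the probability that the step is idle is
\[
P=\int_0^{\min(L,s_*)}G\,(\Lambda-r)\,ds\le2\int_0^{s_*}\mathbf 1_{s<L}\,S_0\,\zeta'\,ds\le4\int_0^\infty QS_0\,\zeta'\,ds.
\]
For the last inequality, take \(z=\zeta(s)\in[0,1]\) as the variable. The function \(\nu(z)=\mathbf 1_{s<L}S_0\) is nonincreasing, so Chebyshev's integral inequality gives \(\int_0^1\nu(z)(1-z)\,dz\ge\frac12\int_0^1\nu(z)\,dz\).

With \(a=\sqrt{S_0}\) we have \(S_0\zeta'=aB'-a'B\). The second term contributes no more than the first, because
\[
\int_0^\infty Q\,(-a')B\,ds=\int_0^\infty B'(u)\int_u^\infty Q(s)\big(-a'(s)\big)\,ds\,du\le\int_0^\infty QaB'\,du.
\]
Using \(B'\le8\sqrt K\) and Cauchy--Schwarz, we find
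\[
P\le64\int_0^\infty Q\sqrt{S_0K}\,ds\le64\sqrt{\bar t}\,\Big(\int_0^\infty QK\,ds\Big)^{1/2}.
\]
Next, for all \(y\ge0\),
\[
\int_0^y(1+2z/5)^{-3/2}dz=5\big(1-(1+2y/5)^{-1/2}\big)\le5\int_0^ye^{-z}dz.
\]
The function \(Q\) is a positive mixture of indicators of intervals starting at zero. Applying the last inequality to each term of \(K\) therefore gives \(\int QK\,ds\le5(v^2\bar t+\alpha\bar p)\); terms with \(\gamma_j=0\) satisfy the bound trivially. Since \(64\sqrt5<144\),
\begin{equation}
\label{eq:onestep}
P\le144\sqrt{\bar t\,(v^2\bar t+\alpha\bar p)}.
\end{equation}

Let \(N_k\) and \(Z_k\) be the mean numbers of jumps and of idle steps among the first \(k\) steps. By Lemma~\ref{lem:thinning}, these steps followed by the exact process are exact, so \(N_k\le N\). Over these steps, \(\E\sum\bar t\le T\) and \(\E\sum\bar p\le N_k+Z_k\). Summing \eqref{eq:onestep} and applying Cauchy--Schwarz to the sum and the expectation yields
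\[
Z_k\le144\sqrt{v^2T^2+\alpha T(N+Z_k)}.
\]
Since \(Z_k\) is finite, this implies
\[
Z_k\le144\sqrt{v^2T^2+\alpha NT}+144^2\alpha T.
\]
The bound is uniform in \(k\), and \(\alpha\le v\). Letting \(k\to\infty\) proves termination, exactness and the stated estimates.
\end{proof}

The average \(\hat\rho\) of \(M\) independent trajectories thus satisfies
\[
\E\norm{\hat\rho(T)-\rho(T)}_{\text{HS}}^2=\frac{1-\operatorname{Tr}\rho(T)^2}M
\]
for every \(M\). The plateau found in \cite{KV} is absent.

\subsection{Optimality}

Call an algorithm \emph{stepwise} if it visits an increasing sequence of times, its \emph{stops}, and can insert a jump only at the current stop. Its decision at a stop and its choice of the next stop may use random numbers, the data \(J_m,H_0,v,\alpha,T,\psi(0)\), and the drive \(V\) up to the present time. We put no limit on its computations. It is \emph{exact} if its record has the correct law for every \(V\) obeying \eqref{eq:assumption}. Both of our rules give algorithms of this kind. Algorithms that look ahead or undo steps are outside the class.

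\begin{theorem}
\label{thm:lower}
There is an absolute constant \(c>0\) with the following property. For all \(v>0\), \(0\le\alpha\le v\), \(T\ge1/v\) and \(N\ge1\), there is a two-level problem obeying \eqref{eq:assumption}, with mean jump number \(N\), on which every exact stepwise algorithm has
\[
Z\ge c\,(vT+\sqrt{\alpha NT}).
\]
\end{theorem}

The reason is that an exact algorithm must stop often enough to produce the extra jumps that a new pulse would cause. When no pulse comes, those stops are idle. The proof is in \ref{app:lower}. Together, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the worst-case cost of exact stepwise simulation in this range:
\[
N+\Theta\big(vT+\sqrt{\alpha NT}\big)\quad\text{steps}.
\]

\subsection{Interplay with the ODE solver}

To measure the effect of inexact propagation, we compare the computed record and final state with the exact ones through
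\[
\mathcal D=\sup_O\big|\E\ev{\tilde\psi(T),O(\tilde R)\tilde\psi(T)}-\E\ev{\psi(T),O(R)\psi(T)}\big|.
\]
The supremum is over measurable operator-valued functions with \(\norm{O(R)}\le1\). This quantity bounds both the trace-norm error of \(\rho(T)\) and the total variation error of the record.

Suppose that each step starts from the current computed state and, in place of \(\chi\), returns a unit vector \(\tilde\chi\) with
\begin{equation}
\label{eq:tolerance}
\norm{\tilde\chi-\chi}^2+\norm{\Gamma^{1/2}(\tilde\chi-\chi)}^2/\Lambda(s)\le\tau^2.
\end{equation}
In part (c) we then use the probabilities \(\tilde r_m/\max(\Lambda,\tilde r)\), computed from \(\tilde\chi\).

\begin{proposition}
\label{prop:stability}
For any admissible rule, \(\mathcal D\le6\tau\,\E[\text{number of inexact steps}]\).
\end{proposition}
\begin{proof}
We may assume that the mean is finite. Compare two runs that agree for \(k-1\) inexact steps and follow the exact process after step \(k\). Step \(k\) is exact in one run and inexact in the other. Condition on the past and on the length of step \(k\).

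Let \(b=(J_m\chi/\sqrt\Lambda)_m\), so that \(\norm b\le1\). By the linearity of \eqref{eq:record}, the conditional expectation of the observable in the first run is
\[
(1-\norm b^2)\ev{\chi,O_0\chi}+\sum_{m\ge1}\ev{b_m,O_mb_m},
\]
where the operators \(O_m\) have norm at most one and do not depend on \(\chi\). In the second run, \(\chi\) becomes \(\tilde\chi\), and \(b\) becomes the projection \(\tilde b\) of \((J_m\tilde\chi/\sqrt\Lambda)_m\) onto the unit ball. Thus \(\norm{\tilde b-b}\le\tau\). For a step that ends at \(T\), take \(b=\tilde b=0\).

The two factors of the first term and the sum over \(m\) each change by at most \(2\tau\). The two runs therefore differ by at most \(6\tau\) times the probability that step \(k\) is taken. By Lemma~\ref{lem:thinning} these differences telescope over \(k\).
\end{proof}

There is no factor exponential in \(T\). It remains to bound the work within a step, which for an ordinary explicit solver grows with \(\norm\Gamma\). The spectral rule keeps \(s\le1/(8v)\), and this allows the stiff part to be handled by diagonal operations alone.

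\begin{lemma}
\label{lem:propagation}
Let \(H\) be time independent, and let \(H_0\) and \(\Gamma\) be diagonal with \(|H_0|\le\sigma\Gamma\). For \(0<\tau\le1/2\), a step of the spectral rule can meet \eqref{eq:tolerance} with \(O(\log^2(1/\tau))\) products of a vector with \(V\) or with a diagonal matrix. The constant depends only on \(\sigma\).
\end{lemma}
The proof is in \ref{app:propagation}. Below we also count the map \(\chi\mapsto(J_m\chi)_m\), used once per step, as one product. Rounding errors are not considered.

\begin{theorem}
\label{thm:work}
Under the hypotheses of Lemma~\ref{lem:propagation}, let \(n=1+N+vT\) and \(0<\varepsilon\le1/2\). A trajectory with \(\mathcal D\le\varepsilon\) can be generated with a mean of
\[
O\big(n\log^2(n/\varepsilon)\big)
\]
matrix--vector products and \(O(d)\)-cost vector operations. The constant depends only on \(\sigma\).
\end{theorem}
\begin{proof}
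Allow at most \(k\) steps, each with \(\tau=k^{-2}\), and return an arbitrary result if time \(T\) is not reached. Let \(N'\) and \(Z'\) be the mean numbers of jumps and idle steps taken.

If unfinished runs were instead continued exactly, the proof of Proposition~\ref{prop:stability} would give \(\mathcal D\le6/k\). Testing with the scalar \(O(R)=\min(\#R,k)/k\) shows that \(N'\le N+6\).

The bound \eqref{eq:onestep} holds from any starting state, and the solver changes the idle probability by at most \(2\tau\). Summing as before,
\[
Z'\le144\sqrt{v^2T^2+\alpha T(N'+Z')}+2.
\]
Hence \(N'+Z'\le Cn\) for an absolute \(C\). By Markov's inequality a run is unfinished with probability at most \(Cn/k\). The actual error is thus at most \((6+2Cn)/k\). Take \(k=\lceil(6+2Cn)/\varepsilon\rceil\) and apply Lemma~\ref{lem:propagation}.
\end{proof}

Both terms in \(N+vT\) are needed by any method that builds its output linearly from such products, even if it looks ahead. For \(vT\), use the spin chain of the no-fast-forwarding argument \cite{Berry}: the tridiagonal drive \(V=vS_x/j\) reverses a spin \(j\) in time \(T=\pi j/v\), and reaching the reversed state takes \(2j\) products. For \(N\), let \(V=0\) and let the only jump operator be a multiple of the shift on a long ring. The state then moves by a Poisson number of sites with mean \(N\), while each product moves it by at most one.

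\section{Comparison with other methods of MCWF evolution}
\label{sec:comparison}

Under \(\Delta p\)-control the number of steps grows like \(1/\varepsilon\) for a target bias \(\varepsilon\), and for a scheme of order \(q\) it grows like \(\varepsilon^{-1/q}\). Theorem~\ref{thm:main} has no such factor. Thinning at the constant rate \(\norm\Gamma\) is also exact, but takes \(\norm\Gamma T\) steps.

The integrating method can make its event-location error very small, and it is often cheap to do so. It does, however, have to track the survival probability and return to an earlier time at each jump. With a fixed explicit Runge--Kutta solver, stability also requires a number of products of order \(\norm\Gamma T\). Full diagonalization \cite{Pacchioni} avoids this at a cost of \(O(d^3)\) once and \(O(d^2)\) per root-solver iteration. For operators with \(O(d)\) nonzero entries in total, Theorem~\ref{thm:work} gives \(O(dn\log^2(n/\varepsilon))\) operations.

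These comparisons concern proved scaling. Our constants are not optimized, and we make no claim about the running time of particular codes.

\subsection{Example systems}
\label{sec:examples}

\paragraph{Driven thermal mode}
The test problem of \cite{KV} has \(V=i\eta(a^\dagger-a)\), with \(a\) now the truncated annihilation operator. The jump operators are \(\sqrt{2\kappa(\nTh+1)}\,a\) and \(\sqrt{2\kappa\nTh}\,a^\dagger\). At any cutoff, \(V^2\le2\eta^2+4\eta^2a^\dagger a\) and \(\Gamma\ge2\kappa(\nTh+1)a^\dagger a\). We may therefore take
\[
\alpha=\frac{2\eta^2}{\kappa(\nTh+1)},\qquad v=\max(\sqrt2\,|\eta|,\alpha).
\]
The mean photon number \(\bar n\) obeys \(d\bar n/dt\le2\kappa(\nTh-\bar n)+2|\eta|\sqrt{\bar n}\), so \(N\) is also bounded uniformly in the cutoff. Theorems~\ref{thm:main} and~\ref{thm:work} both apply, and a detuning can be included in \(H_0\). For \(\eta=0\) and a Fock initial state, the most demanding simple case in \cite{KV}, the limit \(v\to0\) of our rule is Gillespie's algorithm \cite{Gillespie} and has no idle steps.

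\paragraph{Kerr modes and moving particles}
With cavity loss, a Kerr term, the kinetic energy of a particle, and a dispersive coupling proportional to \(a^\dagger a\) all commute with \(\Gamma\). They belong to \(H_0\) and leave \(v\) and \(\alpha\) unchanged. Theorem~\ref{thm:main} and Proposition~\ref{prop:stability} apply as they stand. Theorem~\ref{thm:work} gives no uniform bound here, since \(|H_0|\le\sigma\Gamma\) fails for fixed \(\sigma\).

\paragraph{Strongly damped atom}
Take \(V=v\sigma_x\) and \(J=\sqrt\gamma\,\sigma_-\), starting in the ground state. The excited population obeys \(\dot p\le v-\gamma p\), so \(N\le vT\). The algorithm takes on average at most \(1+145\,vT\) steps, however large \(\gamma\) is.

\section{A note on sampling}
\label{sec:sampling}

Output at prescribed times is obtained by cutting a step short at the next such time, with no jump there. Theorem~\ref{thm:main} applies on each interval, and its summation can be carried out over all intervals together. Each output time thus adds one step and affects neither the law nor the bound \eqref{eq:main}. The sampling-induced discontinuity in the bias that was reported in \cite{KV} cannot occur.

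Time averages can also be formed from the stops themselves. For \(o(s)=\ev{\chi(s),O\chi(s)}\) and remaining time \(L\),
\[
\E\Big[\mathbf 1_{\delta<L}\frac{o(\delta)}{\Lambda(\delta)}\Big]=\int_0^LG(s)o(s)\,ds=\E\int_0^{\min(\delta,L)}o(s)\,ds.
\]
The sum of \(o/\Lambda\) over the random stops, evaluated before any jump, is therefore an unbiased estimate of \(\int_0^T\operatorname{Tr}O\rho(t)\,dt\).

\section{Conclusion}

A stepwise MCWF algorithm with at most one jump per step can be free of timestep bias. The simple rule \eqref{eq:raterule} achieves this for any constant jump operators. When \(\Gamma\) is diagonal, the rule \eqref{eq:rule} does so in \(N+1+O(vT+\sqrt{\alpha NT})\) steps, and the excess over \(N\) has the best order available to a stepwise algorithm.

The only remaining systematic error is that of the no-jump solver, and it accumulates additively. For time-independent problems with diagonal \(H_0\) and \(|H_0|\le\sigma\Gamma\), the total number of matrix--vector products is linear in \(1+N+vT\) up to a squared logarithm, independently of the stiffness of the dissipation.

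\appendix

\section{The effect of the drive during one step}
\label{app:envelope}

We prove Lemma~\ref{lem:envelope}. Put \(x=\phi-\phi_0\), so that
\[
x'=-(iH_0+\Gamma/2)x-iV\phi,\qquad x(0)=0.
\]
Because \(H_0\) commutes with \(\Gamma\), we have \(\norm{\phi_0}^2=S_0\) and \(\ev{\phi_0,\Gamma\phi_0}=w_0\). Thus \(\norm{V\phi_0}\le f:=\sqrt{v^2S_0+\alpha w_0}\). The function \(f\) is nonincreasing, so \(F(s):=\int_0^sf\,du\ge sf(s)\).

Since \(V\) is Hermitian,
\[
(\norm x^2)'\le-\ev{x,\Gamma x}+2\norm x f,
\]
and in particular \(\norm x\le F\). Furthermore,
\[
\ev{x,\Gamma x}'\le-\norm{\Gamma x}^2+2\norm{\Gamma x}\norm{V\phi}\le\norm{V\phi}^2\le2f^2+2\norm{Vx}^2.
\]
Let \(E(s)=\norm{x(s)}_s^2\). For \(s\le h\), assumption \eqref{eq:assumption} gives \(s\norm{Vx}^2\le vE\). The terms \(\pm\ev{x,\Gamma x}\) cancel in \(E'\), leaving
\[
E'\le2Ff+2sf^2+2vE\le(2F^2)'+2vE.
\]
Hence \(E\le2e^{1/4}F^2\le3F^2\).

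To bound \(F\), use \(e^{-y}\le(1+2y/5)^{-5/2}\) and the identity
\[
\int_0^su^{1/2}(1+bu)^{-5/2}du=\tfrac23s^{3/2}(1+bs)^{-3/2},\qquad b\ge0.
\]
By Cauchy--Schwarz,
\[
F^2\le\int_0^su^{-1/2}du\int_0^su^{1/2}f(u)^2du\le\tfrac43s^2K(s).
\]
So \(E\le4s^2K=B^2/16\), which is the first claim.

For the second claim, put
\[
y=sr_0,\qquad\xi=\zeta/4,\qquad p^2=\norm x^2/S_0,\qquad q^2=s\ev{x,\Gamma x}/S_0.
\]
Then \(p^2+q^2\le\xi^2\), \(\xi<1/4\), and \(S\ge(1-\xi)^2S_0\). We have \(s(r-r_0)S=\ev{\phi,(s\Gamma-y)\phi}\), and this quadratic form vanishes at \(\phi_0\). Expanding \(\phi=\phi_0+x\) gives
\begin{align*}
s\,|r-r_0|\,S/S_0&\le2q\sqrt y+2py+q^2+yp^2\\
&\le2\xi\sqrt{y+y^2}+(1+y)\xi^2\le(2y+1)\,\xi(1+\xi).
\end{align*}
Since \((1+\xi)(1-4\xi)\le(1-\xi)^2\), we conclude from \eqref{eq:growth} that
\[
|r-r_0|\le\frac{(2r_0+1/s)\,\xi}{1-4\xi}=\frac\zeta{1-\zeta}\Big(\frac{r_0}2+\frac1{4s}\Big)\le\frac{\zeta'}{1-\zeta}=\Lambda-r_0.
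\]
This completes the proof. \qed

\section{The lower bound}
\label{app:lower}

We prove Theorem~\ref{thm:lower}. Here \(c\) denotes positive absolute constants.

\paragraph{The system}
For \(\lambda\ge0\), put \(\Omega=\sqrt{v^2+\alpha\lambda}\) and \(\gamma=\max(\lambda,\Omega)\). Start in \(|+\rangle=(|0\rangle+|1\rangle)/\sqrt2\), with \(H_0=V=0\) and
\[
J_1=\sqrt\lambda\,|+\rangle\langle0|,\qquad J_2=\sqrt{\lambda+\gamma}\,|+\rangle\langle1|.
\]
Then \(\Gamma=\operatorname{diag}(\lambda,\lambda+\gamma)\), and a pulse \(\Omega\sigma_y\) also obeys \eqref{eq:assumption}.

The population \(p=\rho_{11}\) satisfies
\[
\dot p=-(\lambda+\gamma)p+\tfrac12(\lambda+\gamma p)\le\tfrac12(\lambda-\gamma p),\qquad p(0)=\tfrac12.
\]
The mean jump number \(\int_0^T(\lambda+\gamma p)\,dt\) therefore lies between \(\lambda T\) and \(2\lambda T+1\). By continuity we can choose \(\lambda\) so that it equals \(N\). Then \(\lambda T\ge(N-1)/2\), and \(\alpha T\le v^2T^2\) gives
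\begin{equation}
\label{eq:Omega}
\Omega^2T^2\ge\tfrac12(v^2T^2+\alpha NT).
\end{equation}

\paragraph{Reduction to one window}
Since \(\gamma T\ge1\), the interval \((0,T)\) contains at least \(\gamma T\) disjoint open windows of length \(1/(2\gamma)\). Fix one, \(I\), starting at \(t\). Let \(\Prob_0\) describe the algorithm with \(V=0\), and \(\Prob_1\) the algorithm with \(V=\Omega\sigma_y\mathbf 1_I\).

The first stop after \(t\) is chosen before the two drives differ. Therefore
\[
\Prob_0(\text{no stop in }I)=\Prob_1(\text{no stop in }I)\le\Prob_1(\text{no jump in }I).
\]
A window with a stop but no jump contains an idle stop, so
\begin{equation}
\label{eq:window}
\Prob_0(\text{an idle stop in }I)\ge\Prob_0(\text{no jump in }I)-\Prob_1(\text{no jump in }I).
\end{equation}
By exactness, the right-hand side can be evaluated for the exact processes.

\paragraph{The effect of the pulse}
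At time \(t\), the state has the same law in both processes. It is \((\cos\theta,\sin\theta)\) with \(\tan\theta=e^{-\gamma A/2}\), where \(A\) is the time since the last jump, or since the start. Condition on \(A\). Along the no-jump evolution in \(I\), the angles in the two processes obey
\[
\theta_0'=-\tfrac\gamma4\sin2\theta_0,\qquad\theta_1'=\Omega-\tfrac\gamma4\sin2\theta_1,
\]
and the jump rates are \(\lambda+\gamma\sin^2\theta_i\).

The difference \(\Delta=\theta_1-\theta_0\) starts at zero and satisfies \(|\Delta'-\Omega|\le\gamma|\Delta|/2\). Hence \(\Delta(s)\ge\Omega se^{-\gamma s/2}\ge\frac34\Omega s\). Also \(0\le\theta_0\le\pi/4\) and \(\theta_1\le\pi/4+1/2\). Since \(\sin z\ge0.4z\) on \([0,\pi/2+1/2]\), the rates differ by
\[
\gamma\sin\Delta\,\sin(2\theta_0+\Delta)\ge c\,\gamma\,\Omega s\,(\theta_0+\Omega s).
\]
Each rate integrates over \(I\) to at most \(1\). The conditional no-jump probabilities therefore differ by at least
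\[
c\int_0^{1/(2\gamma)}\gamma\,\Omega s\,\big(\theta_0(s)+\Omega s\big)\,ds\ge0.
\]

If \(\gamma=\Omega\), the second term alone gives \(c=c\,\Omega/\gamma\). If \(\gamma=\lambda\), the jump rate is never below \(\gamma\), so \(A\le1/\gamma\) with probability at least \(1-e^{-1}\). On that event \(\tan\theta_0\ge e^{-3/4}\) throughout \(I\), and the first term gives \(c\,\Omega/\gamma\).

In both cases \eqref{eq:window} is at least \(c\,\Omega/\gamma\). Summing over the windows gives \(Z\ge c\,\Omega T\), and \eqref{eq:Omega} finishes the proof. \qed

\section{Propagation without stiffness}
\label{app:propagation}

We prove Lemma~\ref{lem:propagation}. Computing exponentials by contour quadrature is a known technique \cite{Weideman}. We need a version that inverts only diagonal matrices and whose error is proportional to \(B\). Here \(c\) and \(C\) depend only on \(\sigma\).

Put \(D=s(\Gamma/2+iH_0)\). Its entries \(D_j\) lie in the sector of half-angle \(\vartheta=\arctan2\sigma\) about the positive real axis. Fix \(\beta\in(\pi/2,\pi-\vartheta)\). For an integer \(\mu\ge1\), let \(\mathcal W=\{\mu+w:|\arg w|\le\beta\}\).

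The angle between such a \(w\) and \(\mu+D_j\) is at most \(\beta+\vartheta<\pi\). Consequently
\[
|z+D_j|\ge c\,(\mu+|z|+|D_j|)
\]
on \(\mathcal W\). After decreasing \(c\le1\), this also holds within distance \(c\mu\) of \(\mathcal W\). In that region the diagonal matrix \(\mathcal R(z)=(z+D)^{-1}\) satisfies, by \eqref{eq:assumption} and \(s\le h\),
\begin{gather*}
\norm{sV\mathcal Ry}\le\norm{\mathcal Ry}_s\le C\mu^{-1/2}\norm y,\\
\norm{sV\mathcal R\psi}^2\le Cs^2\sum_jp_j\frac{v^2+\alpha\gamma_j}{(1+s\gamma_j)^2}\le CB^2.
\end{gather*}
For \(\mu\) above a constant, \(\norm{sV\mathcal R}\le1/2\). Then \(z+D+isV\) is invertible there by a Neumann series. Cauchy's formula for \(e^{-D-isV}-e^{-D}\), with \(\partial\mathcal W\) oriented upward, reads
\[
\phi-\phi_0=\frac1{2\pi i}\int_{\partial\mathcal W}\sum_{k\ge1}e^z\,\mathcal R(z)\big(-isV\mathcal R(z)\big)^k\psi\,dz.
\]
The \(k\)th term has \(\norm\cdot_s\)-norm at most \(C2^{-k}e^{\operatorname{Re}z}B\). We make three approximations.
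\begin{enumerate}
\item Discard the contour where \(\operatorname{Re}z<-\mu\). The error is at most \(Ce^{-\mu}B\), and a contour of length \(O(\mu)\) remains.
\item Discard the terms with \(k>3\mu\). The error is at most \(C\mu e^\mu2^{-3\mu}B\le Ce^{-\mu}B\).
\item Cut the remaining contour into \(O(1)\) straight segments, so short that their Bernstein ellipses of parameter \(4\) stay within \(c\mu\) of the contour. There \(\operatorname{Re}z\le2\mu\). Use Gauss--Legendre quadrature with \(2\mu+1\) nodes on each segment.
\end{enumerate}
For a function analytic and bounded by \(M\) in the Bernstein ellipse of \([-1,1]\) with parameter \(\varrho\), the \((l+1)\)-point rule has error at most \(64M\varrho^{-2l}/(15(\varrho^2-1))\) \cite[Thm.~19.3]{Trefethen}. This extends to vector-valued functions by duality. The third error is thus at most \(C\mu e^{2\mu}4^{-4\mu}B\le Ce^{-\mu}B\).

Adding the explicitly known vector \(\phi_0=e^{-D}\psi\), we obtain \(\tilde\phi\) using \(O(\mu^2)\) products. A choice \(\mu=O(\log(1/\tau))\) ensures \(\norm{\tilde\phi-\phi}_s\le\tau'B\), where \(\tau'=\tau/8\).

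It remains to normalize. Since \(B<\sqrt{S_0}\), Lemma~\ref{lem:envelope} gives \(\norm{\tilde\phi}\ge\sqrt{S_0}/2\). For \(\tilde\chi=\tilde\phi/\norm{\tilde\phi}\),
\[
\tilde\chi-\chi=\frac{(\tilde\phi-\phi)+(\norm\phi-\norm{\tilde\phi})\chi}{\norm{\tilde\phi}}.
\]
Hence \(\norm{\tilde\chi-\chi}\le4\tau'\). Using \(\zeta<1\), \(\Lambda\ge r\) and \(\Lambda\ge\zeta/(4s)\), we also get
\[
\norm{\Gamma^{1/2}(\tilde\chi-\chi)}\le2\tau'\zeta\,\big(s^{-1/2}+\sqrt r\big)\le6\tau'\sqrt\Lambda.
\]
The left-hand side of \eqref{eq:tolerance} is therefore at most \(52\tau'^2\le\tau^2\). \qed

\end{document}
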